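# The Complexity of Control Improvisation with Multiple Soft Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-constraint control improvisation asks for a random generator of words that obeys a hard constraint, several probabilistic soft constraints, and bounds on the probability of each word. Fremont, Donzé, and Seshia showed that feasibility for finite automata is $\#\mathsf P$-hard and in $\mathsf{EXPTIME}$, and asked whether it lies in $\mathsf{PSPACE}$ or even in $\mathsf P^{\#\mathsf P}$. We prove that it is $\mathsf P^{\#\mathsf P}$-complete under many-one reductions. The upper bound extends their feasibility theorem and their $\#\mathsf P$-oracle improvisation scheme from one soft constraint to arbitrarily many. We also show that an $\mathsf{NP}$ oracle suffices if the probability bounds are relaxed by a factor $1+\tau$, with the hard constraint and all soft constraints still holding exactly.

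## 1. Introduction

A random test generator may be required to produce only well-formed inputs, to exercise each of several features sufficiently often, and to give no input too much or too little probability. *Control improvisation* (CI), as formalized by Fremont, Donzé, and Seshia [2017], calls these the hard, soft, and randomness constraints. We refer to their paper as FDS.

For one soft constraint, FDS characterize feasibility by four inequalities. They derive an improvisation scheme that runs in polynomial time with a $\#\mathsf P$ oracle. Applications such as lighting control [Akkaya et al. 2016] need several soft constraints, and for this problem (MCI) much less was known. FDS give an exponential-time scheme based on a linear program, and prove $\#\mathsf P$-hardness for deterministic automata. They ask for a $\mathsf{PSPACE}$ or $\mathsf P^{\#\mathsf P}$ algorithm, and for a multi-constraint version of their feasibility theorem. We answer both questions and prove a matching lower bound.

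Later work has added adversarial environments [Fremont and Seshia 2018], as well as expected costs and disjoint label classes [Gittis et al. 2022]. To our knowledge it has not narrowed the gap for MCI. Without the randomness constraint, MCI with clauses as specifications is essentially probabilistic satisfiability, which is $\mathsf{NP}$-complete [Georgakopoulos et al. 1988]. Gopalan et al. [2015] prove $\#\mathsf P$-hardness, under Turing reductions, of a closely related problem about feasible marginals, and use it to rule out simple characterizations. The closest precedent for our lower bound is the theorem of Toda [1994] that finding medians is complete for $\mathsf{FP}^{\#\mathsf P}$. We credit the other techniques where they are used.

Our contributions are:

- Necessary and sufficient conditions for feasibility with any number of soft constraints, and an improvisation scheme that is polynomial-time relative to a $\#\mathsf P$ oracle (Sec. 3).
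- Many-one $\mathsf P^{\#\mathsf P}$-completeness of feasibility, already for deterministic automata. Hence no polynomial-size list of counting inequalities characterizes feasibility unless $\mathsf{PP}=\mathsf P^{\#\mathsf P}$ (Sec. 4).
- An $\mathsf{NP}$-oracle scheme that loses only a factor $1+\tau$ in the randomness constraint, with lower bounds explaining the oracle and the dependence on $\tau$ (Sec. 5).

## 2. Background and Problem Definition

### 2.1 Notation

We write $[k]=\{1,\dots,k\}$. For a real function $\mu$ on a finite set, $\mu(S)=\sum_{w\in S}\mu(w)$. The *size* of a rational vector is the length of its binary encoding.

A $\mathsf{GapP}$ function is a difference of two $\#\mathsf P$ functions. This class contains the integer-valued polynomial-time functions and is closed under sums, differences, and products. For $G\in\mathsf{GapP}$, deciding whether $G\ge0$ is in $\mathsf{PP}$ [Fenner et al. 1994].

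### 2.2 Problem Definition

The following definitions are those of FDS. A *specification* $\mathcal X$ is a finite description of a language $L(\mathcal X)$ over a finite alphabet $\Sigma$. The classes they study are:

- deterministic and nondeterministic finite automata (DFA, NFA);
- unambiguous and general context-free grammars (UCFG, CFG);
- existentially quantified Boolean formulas (Symb).

Membership is in $\mathsf P$ for the automata and grammars, and in $\mathsf{NP}$ for Symb.

**Definition 2.1.** An *MCI instance* is a tuple
$$\mathcal C=(\mathcal H,\mathcal S_1,\dots,\mathcal S_k,m,n,\epsilon_1,\dots,\epsilon_k,\lambda,\rho).$$
Here $\mathcal H$ and the $\mathcal S_i$ are specifications, $m,n$ are given in unary, and $\epsilon_i,\lambda,\rho\in[0,1]$ are rationals given in binary. Put
$$I=\{w\in L(\mathcal H): m\le|w|\le n\},\qquad A_i=I\cap L(\mathcal S_i).$$
An *improvising distribution* is a probability distribution $D$ on $I$ such that
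$$D(A_i)\ge1-\epsilon_i\quad(i\in[k]),\qquad \lambda\le D(w)\le\rho\quad(w\in I).$$
The instance is *feasible* if one exists. An *improviser* is a probabilistic algorithm with finite expected runtime that samples from one.

We write $\mathrm{MCI}(\mathcal A,\mathcal B)$ for the instances with $\mathcal H\in\mathcal A$ and all $\mathcal S_i\in\mathcal B$, and also for their feasibility problem. The number $k\ge1$ is part of the input. Instances with $\lambda>\rho$ are infeasible, so we assume $\lambda\le\rho$ throughout.

**Definition 2.2.** A *polynomial-time improvisation scheme* runs in time polynomial in $|\mathcal C|$. It returns $\bot$ if $\mathcal C$ is infeasible, and otherwise returns an improviser whose expected runtime is polynomial in $|\mathcal C|$. Relative to an oracle, both the scheme and the improviser may make queries.

*Running Example.* Let $I=\{00,01,10,11\}$, $A_1=\{10,11\}$, and $A_2=\{01,11\}$. Take $\lambda=0$, $\rho=1/2$, and $\epsilon_1=\epsilon_2=\epsilon$. Either soft constraint alone can be met with $\epsilon=0$. We will see that together they require $\epsilon\ge1/4$.

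## 3. Existence of Improvisers, and an Improvisation Scheme

In this section we express feasibility through a dual linear program, and then solve that program without writing it down.

Index vectors in $\mathbb R^{k+1}$ by $0,\dots,k$, and define
$$v(w)=(1,\mathbf 1_{A_1}(w),\dots,\mathbf 1_{A_k}(w)),\qquad b=(1,1-\epsilon_1,\dots,1-\epsilon_k).$$
For $\mu:I\to\mathbb R$, let $z(\mu)=\sum_w\mu(w)v(w)$. Write $z\succeq b$ if $z_0=b_0$ and $z_i\ge b_i$ for all $i\in[k]$. The improvising distributions are exactly the functions $D:I\to[\lambda,\rho]$ with $z(D)\succeq b$.

Let $Y=\mathbb R\times\mathbb R_{\ge0}^k$. For $y\in Y$, put
$$E_y=\{w\in I:y\cdot v(w)>0\},\qquad \nu_y=\rho\,\mathbf 1_{E_y}+\lambda\,\mathbf 1_{I\setminus E_y}.$$
Among all $\mu:I\to[\lambda,\rho]$, the function $\nu_y$ maximizes $y\cdot z(\mu)$. The maximum is
$$h(y)=\sum_{w\in I}\max\{\lambda\, y\cdot v(w),\ \rho\, y\cdot v(w)\}.$$

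**Theorem 3.1.** *For any MCI instance $\mathcal C$, the following are equivalent:*

1. *$\mathcal C$ is feasible.*
2. *$h(y)\ge y\cdot b$ for all integer vectors $y\in Y$ with $\|y\|_\infty\le k^{k/2}$.*
3. *$h(y)\ge y\cdot b$ for all $y\in Y$.*
4. *Some rational convex combination of at most $k+2$ functions $\nu_y$ is an improvising distribution.*

For $k=1$, the vectors $(1,0)$, $(-1,0)$, $(0,1)$, and $(-1,1)$ give
$$\rho|I|\ge1,\qquad \lambda|I|\le1,\qquad \rho|A_1|\ge1-\epsilon_1,\qquad \lambda|I\setminus A_1|\le\epsilon_1.$$
These are the conditions in Theorem 3.1 of FDS. The only other nonzero vector in (2) is $(1,1)$, which gives the sum of the first and third.

The proof uses a standard form of the ellipsoid method [Grötschel et al. 1988]. Following Carr and Vempala [2002], we do not require the subroutine to solve an optimization problem exactly. This will matter in Sec. 5.

**Lemma 3.2.** *Suppose a subroutine answers every rational query $y\in Y$ with a rational vector $z$ of size at most $\varphi$. Its answers need not be consistent with one another. In time polynomial in $k$, $\varphi$, and the size of $b$, counting each query as one step, we can find either*

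*(a) a query $y$ whose answer $z$ satisfies $y\cdot z<y\cdot b$, or*

*(b) at most $k+2$ answers $z^{(t)}$ and rationals $\alpha_t\ge0$ with $\sum_t\alpha_t=1$ and $\sum_t\alpha_tz^{(t)}\succeq b$.*

*Proof.* Consider systems consisting of the inequalities $y_i\ge0$ for $i\in[k]$, together with inequalities $y\cdot(b-z)\ge1$ where $z$ has size at most $\varphi$.

A solvable system of this kind has a solution $y^\circ$ of polynomial size, regardless of the number of inequalities [Schrijver 1986, Ch. 10]. Every point of $2y^\circ+[0,\gamma]^{k+1}$ is then a solution, provided $\gamma\|b-z\|_1\le1$ for all the $z$ involved. So there is a polynomially bounded $P$ such that the solutions of any solvable system occupy volume at least $2^{-P}$ in the ball of radius $2^P$ about the origin.

Run the central-cut ellipsoid method from this ball, starting with the system $y_i\ge0$ $(i\in[k])$. If the current center lies outside $Y$, cut with a violated inequality of this form. Otherwise query the center and obtain $z$. Stop if (a) holds, or if $z=b$, which gives (b). In the remaining case the center violates $y\cdot(b-z)\ge1$. Add this inequality to the system and cut with it.

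After polynomially many steps, all solutions of the accumulated system within the ball lie in an ellipsoid of volume less than $2^{-P}$ [Grötschel et al. 1988, Thm. 3.2.1]. The system is therefore unsolvable. By Farkas' lemma there are $\alpha_t,\beta_i\ge0$ with
$$\sum_t\alpha_t=1,\qquad \sum_t\alpha_tz^{(t)}=b+\sum_{i\in[k]}\beta_i\mathbf e_i ,$$
where $\mathbf e_i$ is the $i$-th unit vector. These are $k+2$ linear equations in polynomially many nonnegative unknowns. A basic feasible solution can be computed in polynomial time and gives (b). ∎

*Proof of Theorem 3.1.*

(1)⇒(2): If $D$ is an improvising distribution and $y\in Y$, then $y\cdot b\le y\cdot z(D)\le h(y)$.

(2)⇒(3): The hyperplanes with normals in $\{0,1\}^{k+1}\setminus\{0\}$ divide $Y$ into pointed cones, and $h$ is linear on each. It suffices to check their extreme rays. Each ray satisfies $k$ independent equations with $0/1$ coefficients, so it is generated by a vector of signed $k\times k$ minors. By Hadamard's inequality these have absolute value at most $k^{k/2}$.

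(3)⇒(4): Apply Lemma 3.2, answering $y$ with $z(\nu_y)$. The size of this answer is polynomial in $|\mathcal C|$, independently of $y$. Condition (3) excludes outcome (a). Outcome (b) gives queries $y^{(t)}$ such that $D=\sum_t\alpha_t\nu_{y^{(t)}}$ satisfies $z(D)\succeq b$. By convexity, $D$ takes values in $[\lambda,\rho]$.

(4)⇒(1): Immediate. ∎

*Running Example.* For $y=(-1,1,1)$ we have $h(y)=1/2$ and $y\cdot b=1-2\epsilon$, so feasibility requires $\epsilon\ge1/4$. At $\epsilon=1/4$, the average of $\nu_{(-1,2,0)}$ and $\nu_{(-1,0,2)}$ is an improvising distribution. It gives probability $1/2$ to $11$, and $1/4$ to each of $01$ and $10$.

The proof is already an algorithm, given the ability to count.

**Theorem 3.3.** *Let Spec be a class of specifications whose membership problem is in $\mathsf{PH}$. Then $\mathrm{MCI}(\mathrm{Spec},\mathrm{Spec})$ has an improvisation scheme that is polynomial-time relative to a $\#\mathsf P$ oracle. In particular, feasibility is in $\mathsf P^{\#\mathsf P}\subseteq\mathsf{PSPACE}$.*

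*Proof.* Given $y$, membership in $E_y$, in $I\setminus E_y$, and in their intersections with each $A_i$ is decidable in $\mathsf{PH}$. As in Section 3 of FDS, we use the consequence $\#\mathsf P^{\mathsf{PH}}\subseteq\mathsf{FP}^{\#\mathsf P}$ of Toda's theorem [1991]. With the oracle we can count these sets, and hence compute $z(\nu_y)$, in polynomial time.

Run Lemma 3.2 with this subroutine. In outcome (a), Theorem 3.1 shows that $\mathcal C$ is infeasible, and we return $\bot$. In outcome (b), write $E_t=E_{y^{(t)}}$. The improviser selects $E_t$ with probability $\alpha_t\rho|E_t|$, or $I\setminus E_t$ with probability $\alpha_t\lambda|I\setminus E_t|$. These probabilities sum to 1 over all $t$.

It then samples uniformly from the selected set, one symbol at a time, using the oracle to count the words with a given prefix. Every random choice has rational probabilities of polynomial size, so it can be made exactly with fair coins in expected polynomial time. The output distribution is $\sum_t\alpha_t\nu_{y^{(t)}}$, which is an improvising distribution. ∎

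## 4. Automata Specifications

We now show that Theorem 3.3 gives the exact complexity of feasibility. The reductions in FDS use a binary search over many instances. Here a single instance must encode an entire sequence of adaptive counting queries.

**Theorem 4.1.** *$\mathrm{MCI}(\mathcal A,\mathcal B)$ is $\mathsf P^{\#\mathsf P}$-complete under polynomial-time many-one reductions for all $\mathcal A,\mathcal B\in\{\mathrm{DFA},\mathrm{NFA},\mathrm{UCFG},\mathrm{CFG},\mathrm{Symb}\}$. Hardness holds even when $\Sigma=\{0,1\}$, $m=n$, $\lambda=0$, the hard specification is trivial, and each soft specification is a clause with at most three literals.*

We go through an intermediate problem.

**Definition 4.2.** An instance of *Cheap-Subset* consists of positive integers $K,\Theta$ in binary and a circuit defining a set $X$ of pairs $(s,u)$ of bit strings of fixed lengths. The *cost* of $(s,u)$ is $s$, read as an integer. The question is whether $X$ has $K$ distinct elements of total cost at most $\Theta$.

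As in the work of Toda [1994] on medians, we arrange for the $K$-th smallest cost to spell out the oracle answers. The additional difficulty is that we cannot read this cost. We can only compare the *sum* of the $K$ smallest costs with a threshold fixed in advance. We therefore construct a convex function whose second differences are counts and whose minimum value is the output bit of the computation.

**Lemma 4.3.** *Cheap-Subset is $\mathsf P^{\#\mathsf P}$-hard under many-one reductions.*

*Proof.* Fix a polynomial-time machine $M$ with a $\#\mathsf P$ oracle, and an input to it. Statements about $\#\mathsf P$ and $\mathsf{GapP}$ below treat this input, and any subscript, as additional arguments.

By clocking and padding, we may assume that $M$ makes exactly $T\ge2$ queries and runs in polynomial time whatever answers it receives. All true answers lie in $\{0,\dots,B-1\}$, where $B\ge4$ is a power of two. Both $T$ and $\log B$ are polynomially bounded.

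For a sequence $\sigma$ of fewer than $T$ proposed answers, let $f(\sigma)$ be the true answer to the query $M$ asks after receiving $\sigma$. Then $f\in\#\mathsf P$. For a sequence of length $T$, let $\operatorname{acc}(\sigma)\in\{0,1\}$ be the resulting output. By inserting a dummy query, we may also assume that the first true answer is 1, and that $f(\sigma)$ and $\operatorname{acc}(\sigma)$ are 0 whenever $\sigma$ begins with any other answer.

Let $N=B^T$. Identify $x\in\{0,\dots,N-1\}$ with its base-$B$ digits $x_1\dots x_T$, most significant first. Let $x^*$ be the sequence of true answers. Its first digit is 1, so $1\le x^*\le N-2$.

*A function minimized by the true computation.* For $t\in[T]$, define
$$\ell_t=B^{T-t},\qquad e_t(x)=x_t-f(x_1\dots x_{t-1}),$$
$$g_t(x)=\ell_t\,e_t(x)^2+\bigl(2(x\bmod\ell_t)+1-\ell_t\bigr)\,e_t(x).$$
Also put $g_{T+1}=\operatorname{acc}$. All of these are $\mathsf{GapP}$ functions.

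The coefficient of the linear term in $g_t$ has absolute value at most $\ell_t-1$. Hence $g_t(x)\ge|e_t(x)|$, and $g_t(x)=0$ when $e_t(x)=0$. The only point at which all the $e_t$ vanish is $x^*$.

For $1\le x\le N-2$, write $\Delta^2g(x)=g(x+1)-2g(x)+g(x-1)$. Express $\Delta^2g_t(x)$ as $G^+-G^-$, where $G^+,G^-\in\#\mathsf P$ and $G^-$ counts a subset of $\{0,1\}^r$. The polynomially bounded length $r$ can be chosen independently of $t$ and $x$. With $U=2^r$, counting the complement of that subset shows that
$$U+\Delta^2g_t(x)\ \text{ is a }\#\mathsf P\text{ function.}\tag{1}$$
Put $W=2U$ and
$$F(x)=\sum_{t=1}^{T+1}W^{T+1-t}g_t(x).$$
Then
$$F(x^*)=\operatorname{acc}(x^*)\le1,\qquad F(x)\ge W\ge2\quad(x\ne x^*).\tag{2}$$

*Its second differences are counts.* If $t\in[T]$ and the integers $x$ and $x+1$ share their first $t-1$ digits, then
$$g_t(x+1)-g_t(x)=e_t(x)+e_t(x+1).\tag{3}$$
To see this, put $e=e_t(x)$. If digit $t$ is unchanged, the remainder modulo $\ell_t$ increases by one and the difference is $2e$. Otherwise $e_t$ increases by one and the remainder goes from $\ell_t-1$ to 0. The difference is then
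$$\ell_t(2e+1)-(\ell_t-1)(2e+1)=2e+1.$$

Now fix $1\le x\le N-2$, and let $j$ be the first position at which the digits of $x-1$ and $x+1$ differ. The three integers $x-1,x,x+1$ share their first $j-1$ digits. For $t\le j$, equation (3) gives
$$\Delta^2g_t(x)=e_t(x+1)-e_t(x-1)=(x+1)_t-(x-1)_t .$$
This is zero for $t<j$. For $t=j$ it is a positive integer $a$, computable from $x$ in polynomial time. Therefore $c(x):=\Delta^2F(x)$ equals
$$\Bigl[aW^{T+1-j}-U\sum_{t>j}W^{T+1-t}\Bigr]+\sum_{t>j}W^{T+1-t}\bigl(U+\Delta^2g_t(x)\bigr).$$
The bracket is computable in polynomial time. It is nonnegative because
$$U\sum_{t>j}W^{T+1-t}\le2UW^{T-j}=W^{T+1-j}.$$
Together with (1), this proves $c\in\#\mathsf P$.

*The instance.* We can thus construct a circuit for a set $X$ with exactly $c(s)$ elements of cost $s$ for each $1\le s\le N-2$, and no other elements. The integers 0 and 1 have first digit 0, so the dummy query makes $F(0)$ and $F(1)$ computable in polynomial time. Put
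$$K=F(0)-F(1),\qquad \Theta=F(0)-1\ge1.$$
Summing second differences gives
$$F(x+1)-F(x)=-K+\sum_{1\le s\le x}c(s),\qquad F(x)=F(0)-Kx+\sum_{1\le s<x}c(s)(x-s).$$
By (2), $F$ strictly decreases just before $x^*$ and strictly increases just after it. Hence
$$\sum_{s<x^*}c(s)<K<\sum_{s\le x^*}c(s).$$
So $K$ is positive, and the $K$-th smallest cost is $x^*$. The total of the $K$ smallest costs is
$$Kx^*-\sum_{s<x^*}c(s)(x^*-s)=F(0)-F(x^*)=F(0)-\operatorname{acc}(x^*).$$
This is at most $\Theta$ exactly when $M$ accepts. ∎

It remains to express a binary cost using only probabilities of clauses.

*Proof of Theorem 4.1.* The upper bound is Theorem 3.3. For hardness, take a Cheap-Subset instance with $p$-bit costs. For $0\le j<p$, let $X_j\subseteq X$ contain the elements whose cost has a 1 in the position of value $2^j$. Cost is minimized by taking the cheapest elements first, even if fractional choices are allowed. So the answer is yes exactly when some $\mu:X\to[0,1]$ satisfies
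$$\mu(X)=K,\qquad \sum_{j<p}2^j\mu(X_j)\le\Theta.\tag{4}$$

Let $\Omega$ be the least power of two that is at least $K+2p\Theta$. Add disjoint new sets $Z$ and $P_j,Q_j,Q'_j$ for $0\le j<p$, each of size $\Omega$. Put $Q_p=Q'_p=\emptyset$, and let $X^+$ be the union of $X$ and the new sets. Consider functions $\mu:X^+\to[0,1]$ of total mass $\Omega$ that satisfy, for all $j<p$,
$$\begin{gathered}\mu(X)=K,\qquad \mu(P_j\cup Q_j)\ge\Theta,\qquad \mu(P_j\cup Q'_j)\ge\Theta,\\ \mu(P_j\cup X_j\cup Q_{j+1}\cup Q'_{j+1})\le\Theta.\end{gathered}\tag{5}$$

Given such a function, put $q_j=\Theta-\mu(P_j)$ for $j<p$, and $q_p=0$. Then (5) implies $q_j\ge\mu(X_j)+2q_{j+1}$. Thus $\Theta\ge q_0\ge\sum_j2^j\mu(X_j)$, and (4) holds.

Conversely, given (4), put $q_j=\sum_{i\ge j}2^{i-j}\mu(X_i)\in[0,\Theta]$. Spread mass $q_j$ uniformly over each of $Q_j$ and $Q'_j$, and mass $\Theta-q_j$ over $P_j$. The total so far is at most $K+2p\Theta\le\Omega$. Spread the remaining mass over $Z$. No element receives more than 1, and (5) holds.

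Finally, encode $X^+$ by bit strings of a common length. Build a circuit of fan-in at most two, with an output gate for membership in $X^+$ and one for each set occurring in (5). A word will list the values of all inputs and gates of this circuit, and $m=n$ is their number. Use a trivial hard specification, $\lambda=0$, $\rho=1/\Omega$, and the following soft constraints:

- The usual clauses of at most three literals that enforce the gates, and a unit clause asserting membership in $X^+$, all with error probability 0.
- For each inequality $\mu(S)\ge a$, the unit clause asserting membership in $S$, with error probability $1-a/\Omega$.
- For each inequality $\mu(S)\le a$, the unit clause denying membership in $S$, with error probability $a/\Omega$.

The equation $\mu(X)=K$ is treated as two inequalities. The words satisfying the first group of clauses correspond bijectively to $X^+$. Under this bijection, the improvising distributions are exactly the functions $\mu/\Omega$ for which $\mu:X^+\to[0,1]$ has total mass $\Omega$ and satisfies (5).

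A clause on words of length $n$ has a DFA with $O(n)$ states, and hence also an NFA and an unambiguous grammar of polynomial size. It is itself a symbolic specification. ∎

The theorem also limits how simple a feasibility criterion can be.

**Corollary 4.4.**

*(a) For fixed $k$ and specifications with membership in $\mathsf P$, feasibility is in $\mathsf{PP}$.*

*(b) Unless $\mathsf{PP}=\mathsf P^{\#\mathsf P}$, feasibility in $\mathrm{MCI}(\mathrm{DFA},\mathrm{DFA})$ cannot be expressed by a polynomial-time constructible Boolean combination of inequalities between $\mathsf{GapP}$ quantities.*

*Proof.* The class $\mathsf{PP}$ is closed under polynomial-time truth-table reductions [Fortnow and Reingold 1996]. For (a), Theorem 3.1(2) gives a fixed number of inequalities, each a $\mathsf{PP}$ condition after clearing denominators. For (b), such an expression would put a $\mathsf P^{\#\mathsf P}$-complete problem in $\mathsf{PP}$. ∎

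Part (b) covers, in particular, any efficiently constructible list of linear inequalities in the sizes of Boolean combinations of the $A_i$.

## 5. Approximate Improvisation with an NP Oracle

FDS show that a SAT solver can replace exact counting for one soft constraint, at the price of weaker probability bounds. With many soft constraints there is a new obstacle. They may force equations such as $D(A_1)=1/3$, which an arbitrarily small sampling error can violate. We show that all of them can nevertheless be met exactly.

Let $\mathcal C_\tau$ be $\mathcal C$ with $\lambda$ replaced by $\lambda/(1+\tau)$ and $\rho$ by $\min\{1,(1+\tau)\rho\}$. We take $1/\tau$ to be a positive integer.

**Theorem 5.1.** *Suppose membership in the specifications is in $\mathsf P$. There is a probabilistic algorithm with an $\mathsf{NP}$ oracle that, given $\mathcal C$, $\tau$, and $\delta>0$, runs in expected time polynomial in $|\mathcal C|$, $1/\tau$, and $\log(1/\delta)$. With probability at least $1-\delta$, either*

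- *it returns $\bot$, and $\mathcal C$ is infeasible; or*
- *it returns an improviser for $\mathcal C_\tau$ that uses the same oracle and obeys the same time bound.*

*The result relativizes. In particular, it holds for Symb with a $\Sigma_2^p$ oracle.*

We use two known algorithms for a set defined by a circuit. Both use an $\mathsf{NP}$ oracle, and both relativize.

- The size of the set can be estimated within a factor $1\pm\eta$, with failure probability $\beta$, in time polynomial in the circuit size, $1/\eta$, and $\log(1/\beta)$ [Stockmeyer 1985; Jerrum et al. 1986].
- If the set is nonempty, an exactly uniform element can be generated in expected polynomial time [Bellare et al. 2000].

The main step is to construct a nearly uniform sampler whose marginals are known exactly. We draw a weighted sample that approximates an $\ell_1$ norm, as in the sparsification of zonotopes [Schechtman 1987; Bourgain et al. 1989]. We then adjust its weights to match prescribed totals, as in the calibration of surveys [Deville and Särndal 1992]. Sampling weights defined by determinants allow both steps to be carried out on an implicitly given set.

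**Lemma 5.2.** *Given a circuit defining $E\subseteq I$, a rational $\kappa\in(0,1/4]$, and an integer $s\ge1$, we can compute a rational vector $z$ and a sampler $G$ with the following property. With probability at least $1-2^{-s}$, the function $\mu(w)=z_0\Pr[G\text{ outputs }w]$ vanishes outside $E$ and satisfies*
$$1-\kappa\le\mu(w)\le1+\kappa\quad(w\in E),\qquad z(\mu)=z.$$
*Relative to an $\mathsf{NP}$ oracle, the construction and, in this event, the sampler take expected time polynomial in the input size, $1/\kappa$, and $s$. The size of $z$ is bounded by a polynomial in $|\mathcal C|$, the size of $\kappa$, $1/\kappa$, and $s$, independently of the circuit.*

*Proof.* If $E$ is empty, take $z=0$; the sampler is irrelevant. Otherwise let $V$ be the span of $\{v(w):w\in E\}$, and let $d=\dim V\le k+1$. Using the oracle, find a basis of $V$ greedily. Choose $d$ coordinates such that projection onto them is injective on $V$.

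*Sampling weights.* For $u=(u_1,\dots,u_d)\in E^d$, let $\det(u)$ be the determinant of the projections of $v(u_1),\dots,v(u_d)$. Define
$$\Gamma(w)=\sum_{u:\,u_1=w}|\det(u)|,\qquad \Gamma=\sum_{w\in E}\Gamma(w),\qquad q(w)=\frac{\Gamma(w)}{\Gamma}.$$
Each $v(w)$ is nonzero and extends to a basis, so $\Gamma(w)\ge1$. Also
$$\Gamma\le\Gamma_{\max}:=(k+1)!\,|\Sigma^{\le n}|^{k+1}.$$
The set $\{(u,i):u\in E^d,\ 1\le i\le|\det(u)|\}$ is defined by a polynomial-size circuit. We can therefore sample exactly from $q$, and estimate $\Gamma$ and each $\Gamma(w)$.

Put $\|y\|_E=\sum_{w\in E}|y\cdot v(w)|$. We claim that
$$|y\cdot v(w)|\le d\,q(w)\,\|y\|_E\qquad(w\in E,\ y\in\mathbb R^{k+1}).\tag{6}$$
Let $u[i\leftarrow w]$ be $u$ with its $i$-th entry replaced by $w$. If $\det(u)\ne0$, Cramer's rule gives $\det(u)\,v(w)=\sum_i\det(u[i\leftarrow w])\,v(u_i)$. Hence, for every $u$,
$$|\det(u)|\,|y\cdot v(w)|\le\sum_{i=1}^d|\det(u[i\leftarrow w])|\,|y\cdot v(u_i)|.$$
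Summing over $u\in E^d$ gives $\Gamma\,|y\cdot v(w)|\le d\,\Gamma(w)\,\|y\|_E$, which is (6).

*Sketches.* Put $\eta=\kappa/25\le1/100$ and $\beta=\min\{2^{-s},\eta/(2\Gamma_{\max})\}$. A *sketch* consists of independent samples $w_1,\dots,w_R$ from $q$, together with positive rational estimates $\omega_j$ of the ideal weights
$$\omega_j^\circ=\frac1{Rq(w_j)}.$$
Write $z^*=\sum_{w\in E}v(w)$ and $\tilde z=\sum_j\omega_jv(w_j)$. Call the sketch *good* if $|\omega_j-\omega_j^\circ|\le\eta\omega_j^\circ$ for all $j$ and, for all $y$,
$$|y\cdot(\tilde z-z^*)|\le5\eta\|y\|_E,\qquad \sum_j\omega_j|y\cdot v(w_j)|\ge\tfrac12\|y\|_E.\tag{7}$$

We show that a polynomially large $R$ makes the sketch good with probability at least $1-\beta$. The condition on the weights can be ensured with failure probability at most $\beta/2$ by approximate counting.

For (7), it suffices to consider $y\in V$ with $\|y\|_E=1$, since $\|\cdot\|_E$ is a norm on $V$. This unit sphere has an $(\eta/d)$-net of at most $(3d/\eta)^d$ points. By (6), the sums
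$$\sum_j\omega_j^\circ\, y\cdot v(w_j)\qquad\text{and}\qquad\sum_j\omega_j^\circ\,|y\cdot v(w_j)|$$
are averages of $R$ independent variables in $[-d,d]$. Their means are $y\cdot z^*$ and 1. By Hoeffding's inequality, each differs from its mean by more than $\eta$ with probability at most $2\exp(-R\eta^2/(2d^2))$. So for
$$R=O\bigl((k+1)^2\eta^{-2}\bigl((k+1)\log((k+1)/\eta)+\log(1/\beta)\bigr)\bigr),$$
with probability at least $1-\beta/2$ both errors are at most $\eta$ throughout the net.

By (6), both sums are $d$-Lipschitz in $\|\cdot\|_E$, while $y\cdot z^*$ is 1-Lipschitz. On the whole sphere the errors are therefore at most $3\eta$ and $2\eta$, respectively. Replacing the ideal weights by their estimates changes either sum by at most $\eta(1+2\eta)\le2\eta$. This proves (7).

*The sampler.* Draw one sketch, and let $z$ be its vector $\tilde z$. We can clip and round the estimates to a number of bits depending only on $\Gamma_{\max}$, $R$, and $\eta$, which gives the claimed bound on the size of $z$. From now on assume this first sketch is good. Since $q(w)\ge1/\Gamma$, we have $0<z_0\le2\Gamma$.

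The sampler $G$ draws fresh sketches until the linear system
$$\sum_jx_jv(w_j)=z,\qquad |x_j-\omega_j|\le20\eta\,\omega_j\quad(j\in[R])\tag{8}$$
has a solution. It then outputs $w_j$ with probability $x_j/z_0$. These are probabilities because $x_j>0$ and coordinate 0 of (8) says $\sum_jx_j=z_0$.

Every good sketch makes (8) solvable. Indeed, applying (7) to both sketches gives, for all $y$,
$$|y\cdot(z-\tilde z)|\le10\eta\|y\|_E\le20\eta\sum_j\omega_j|y\cdot v(w_j)|.$$
The right side is the support function of the compact convex set $\{\sum_j\xi_jv(w_j):|\xi_j|\le20\eta\omega_j\}$. That set therefore contains $z-\tilde z$. Each round succeeds with probability at least $1-\beta$, so $G$ runs in expected polynomial time.

Equation (8) holds in every successful round, which gives $z(\mu)=z$ exactly. To bound $\mu(w)$ for $w\in E$, consider a single round. Put
$$M_w=\sum_{j:w_j=w}\omega_j^\circ,\qquad J_w=\sum_{j:w_j=w}x_j,$$
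with $J_w=0$ if the round fails. Then
$$\mathbb E M_w=1,\qquad M_w\le\Gamma,\qquad J_w\le z_0\le2\Gamma,\qquad \mu(w)=\frac{\mathbb EJ_w}{\Pr[\text{success}]}.$$
On a good sketch,
$$(1-20\eta)(1-\eta)M_w\le J_w\le(1+20\eta)(1+\eta)M_w.$$
Using $2\beta\Gamma\le\eta\le1/100$, we conclude that
$$1-25\eta\le(1-20\eta)(1-\eta)(1-\beta\Gamma)\le\mu(w)\le\frac{(1+20\eta)(1+\eta)+2\beta\Gamma}{1-\beta}\le1+25\eta.$$
Since $25\eta=\kappa$, the lemma follows. ∎

We can now repeat the construction of Sec. 3 with these samplers in place of uniform ones.

*Proof of Theorem 5.1.* Put $\kappa=\tau/4$, so that $(1+\kappa)/(1-\kappa)\le1+\tau$. Run Lemma 3.2 with the following subroutine. On query $y$, apply Lemma 5.2 to $E_y$ and to $I\setminus E_y$, obtaining vectors $z^+$ and $z^-$. Answer
$$\frac{\rho}{1-\kappa}\,z^++\frac{\lambda}{1+\kappa}\,z^-.$$
The size of the answer is bounded independently of $y$. The number of queries is thus polynomial in $|\mathcal C|$, $1/\tau$, and $s$. Taking $s=O(\log(|\mathcal C|/(\tau\delta)))$ makes all applications of Lemma 5.2 succeed with probability at least $1-\delta$. Assume they do.

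Let $\mu^+$ and $\mu^-$ be the corresponding functions. The answer to $y$ is exactly $z(\tilde\nu_y)$, where
$$\tilde\nu_y=\frac{\rho}{1-\kappa}\,\mu^++\frac{\lambda}{1+\kappa}\,\mu^-.$$
This function takes values in $[\rho,(1+\tau)\rho]$ on $E_y$, and in $[\lambda/(1+\tau),\lambda]$ on $I\setminus E_y$. Since $y\cdot v(w)$ is positive on the first set and nonpositive on the second, $y\cdot z(\tilde\nu_y)\ge h(y)$. Outcome (a) therefore implies $h(y)<y\cdot b$, and we correctly return $\bot$.

In outcome (b), the function $D=\sum_t\alpha_t\tilde\nu_{y^{(t)}}$ satisfies $z(D)\succeq b$ and takes values in $[\lambda/(1+\tau),(1+\tau)\rho]$. It is an improvising distribution for $\mathcal C_\tau$. To sample from it, select one of the two samplers for query $t$ with probability $\alpha_t\rho z_0^+/(1-\kappa)$ or $\alpha_t\lambda z_0^-/(1+\kappa)$, respectively, and run it.

The specifications are accessed only through membership tests, so the argument relativizes. ∎

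Any algorithm with this guarantee distinguishes feasible instances from those for which $\mathcal C_\tau$ is infeasible. The next result shows what is needed to do so.

**Proposition 5.3.** *This distinguishing problem is*

*(a) $\mathsf{NP}$-hard for DFAs with $\tau=1$;*

*(b) $\mathsf{PP}$-hard for DFAs if $\tau$ is given in binary;*

*(c) $\Pi_2^p$-hard for Symb with $k=1$ and $\tau=1$.*

*Proof.* For (a) and (b), use the construction in Section 7 of FDS. The hard specification is trivial, $\lambda=0$, and the clauses of a CNF formula are soft specifications with error probability 0.

With $\rho=1$, both $\mathcal C$ and $\mathcal C_\tau$ are feasible exactly when the formula is satisfiable. With $\rho=1/N$ and $\tau=1/(2N)$, both are feasible exactly when it has at least $N$ satisfying assignments, since $N/(1+\tau)>N-1$.

For (c), take $I=\{0,1\}^n$, soft specification $\exists a\,\phi(w,a)$, $\epsilon_1=0$, and $\lambda=\rho=2^{-n}$. Both instances are feasible exactly when $\forall w\,\exists a\,\phi(w,a)$ holds. ∎

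In particular, a runtime polynomial in $\log(1/\tau)$ in Theorem 5.1 would give $\mathsf{PP}\subseteq\mathsf{BPP}^{\mathsf{NP}}$ and collapse the polynomial hierarchy. Part (c) does not conflict with the $\mathsf{NP}$-oracle procedure of FDS for Symb, which assumes that its input is feasible. Theorem 5.1 does not subsume that procedure.

## 6. Conclusion

We have determined the complexity of control improvisation with multiple soft constraints for every class of specifications studied by FDS. The table compares the results for DFAs with $k$ part of the input. The right column also holds for NFAs and context-free grammars.

| Task | FDS | This paper |
|---|---|---|
| Feasibility | $\#\mathsf P$-hard, in $\mathsf{EXPTIME}$ | $\mathsf P^{\#\mathsf P}$-complete under many-one reductions |
| Exact improvisation | exponential time | polynomial time with a $\#\mathsf P$ oracle |
| Probability bounds relaxed by $1+\tau$ | not treated | randomized polynomial time with an $\mathsf{NP}$ oracle |

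We have not tried to optimize the polynomials. It would be useful to know whether the sampler of Sec. 5 can be made practical with current SAT solvers, and whether the results extend to reactive improvisation with several soft constraints.
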